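\documentclass[a4paper,USenglish,cleveref,autoref,thm-restate,
  numberwithinsect]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\usepackage{amsmath,amssymb}
\usepackage[classfont=bold]{complexity}

\title{A Short Proof of NEXP-Completeness for Existential Presburger Arithmetic with Divisibility}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of NEXP-Completeness for EPAD}
\authorrunning{Claude}
\Copyright{}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Sq}{\operatorname{Sq}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\proofparagraph}[1]{\par\smallskip\noindent\textbf{#1.}\ }

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Barros, Cadilhac, and P\'erez that
  satisfiability for existential Presburger arithmetic with divisibility (EPAD)
  is \(\NEXP\)-complete.  The upper bound is due to Lechner, Ouaknine, and
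  Worrell, and what is new here is the proof of the lower bound.

  Two chains of divisibility atoms trap the doubly exponential terms of
  Sylvester's sequence from below and from above.  One further atom then defines
  a bounded square.  With multiplication available, we reduce from tiling a
  torus of exponential size.  Each prime factor of a guessed integer holds one
  cell, and a partial-fraction identity adds up values held by different primes.
  This replaces the simulation of polynomial space on which the earlier proof
  rests.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Existential Presburger arithmetic with divisibility (EPAD) is the existential theory of the integers with addition, order, and divisibility.
Variables may occur on both sides of an atom \(L\mid M\), so the atom contains a multiplication by an unnamed quotient.
Lipshitz~\cite{Lipshitz1978} and Bel'tyukov~\cite{Beltyukov1980} showed that the theory is nevertheless decidable.
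It was later shown to be \(\NP\)-hard~\cite{Lipshitz1981} and to lie in \(\NEXP\)~\cite{LOW2015}.
Barros, Cadilhac, and P\'erez closed this gap in 2026~\cite{BCP2026}.
We reprove their theorem, completing the argument in \cref{sec:main}.

\begin{restatable}[Main theorem]{theorem}{Main}\label{thm:main}
Deciding whether an EPAD formula is satisfiable is \(\NEXP\)-complete with respect to polynomial-time many-one reductions.
\end{restatable}

As in~\cite{BCP2026}, the upper bound is quoted from Lechner, Ouaknine, and Worrell~\cite{LOW2015}.
The lower bound uses no result of~\cite{BCP2026}.
It rests on four elementary lemmas and on the standard facts listed in \cref{sec:preliminaries}.

\subparagraph*{Overview of the lower bound.}
The proof has two independent steps.
First, we show that a short EPAD formula can multiply integers with exponentially many bits.
Second, we express the existence of a tiling of the \(2^n\times2^n\) torus by polynomially many constraints on such integers.
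In the second step, the Chinese remainder theorem lets exponentially many primes run the same local test at once.
The only communication between the primes is the computation of three sums.

\subparagraph*{Relation to the earlier proof.}
Barros et al.\ also define a huge constant exactly, derive bounded products from it, and store an exponentially long witness in residues.
We keep this plan and replace its two expensive parts.

Their constant comes from a \emph{Fermat ladder}, a chain in which each successive ratio is determined separately.
This needs a family of exclusion atoms, divisibility properties of Mersenne numbers, and an estimate on least common multiples.
We use a similar chain, and the same coprimality step, but only to bound each ratio from above.
The matching lower bound comes from the chain that Lechner et al.\ used to force large solutions~\cite{LOW2015}; see also~\cite[Section~1.1]{DHMP2024}.

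Their encoding fixes its primes and weights in advance, so it must compute two exponentially long constants.
They obtain the bits of these constants in polynomial space, using threshold circuits for division and iterated multiplication.
They then simulate polynomial space by arithmetic circuits, through quantified Boolean formulas and packed truth tables.
In our encoding the primes and the weights are guessed, and congruences verify them.
None of this machinery is then needed.
It has other uses in~\cite{BCP2026}, such as EPAD definitions of exponential-time functions, which we do not revisit.

\subparagraph*{Relation to Diophantine encodings.}
Several ideas below are classical.
Recovering squares from divisibility and a minimality or growth condition goes back to Robinson~\cite{Robinson1949} and Kosovskii~\cite{Kosovskii1974}.
Our squaring atom is a relative of the product tests in~\cite{BCP2026} and in Gambhir's undecidability proof for word equations with length constraints~\cite{Gambhir2026}.
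Davis, Putnam, and Robinson check many instances of a polynomial condition with one congruence~\cite{DPR1961}.
Manders and Adleman use a quadratic congruence to make one binary choice per prime power, and a size bound to pin down a Chinese-remainder sum~\cite{MA1978}.
Their construction is the one adapted in~\cite{BCP2026}, and it is the closest precursor of \cref{lem:sum}.
Turning tiling constraints into sums of digits is familiar from reductions to knapsack~\cite{vEB1997}.

\section{Background and Technical Overview}\label{sec:overview}

The two steps meet at \emph{circuit systems} (\cref{def:circuit-system}).
These are conjunctions of comparisons and divisibilities between polynomials given by arithmetic circuits.
We call a solution \emph{\(e\)-small} if every variable has absolute value at most \(2^{2^e}\).

\subsection{From Circuit Systems to EPAD}

We prove the following in \cref{sec:multiplier}.

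\begin{restatable}[Removing multiplication]{theorem}{Linearize}\label{thm:linearize}
Given a circuit system \(\Phi\) and a natural number \(e\) in unary, one can compute in polynomial time an EPAD formula \(\widehat\Phi\) such that:
\begin{enumerate}[(i)]
\item if \(\Phi\) has an \(e\)-small solution, then \(\widehat\Phi\) is satisfiable;
\item if \(\widehat\Phi\) is satisfiable, then \(\Phi\) has a solution.
\end{enumerate}
\end{restatable}

\proofparagraph{Proof idea}
Modulo \(N-u\), the integer \(N^2+N\) is congruent to \(u^2+u\).
Thus one pair of constants \(N\) and \(N^2+N\) lets us read off \(u^2\) as a remainder whenever \(u\) is much smaller than \(N\).
Consecutive terms of the sequence \(1,2,6,42,1806,\ldots\) form such pairs, and \(O(k)\) atoms define its first \(k\) terms.

\subsection{From Torus Tilings to Circuit Systems}

The source problem is formally given in \cref{def:tiling}, and we prove the following in \cref{sec:encoding}.

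\begin{restatable}[Encoding tilings]{theorem}{Encode}\label{thm:encode}
Given a torus tiling instance \(\mathcal T\), one can compute in polynomial time a circuit system \(\Phi\) and a natural number \(e\) in unary such that:
\begin{enumerate}[(i)]
\item if \(\mathcal T\) has a tiling, then \(\Phi\) has an \(e\)-small solution;
\item if \(\Phi\) has a solution, then \(\mathcal T\) has a tiling.
\end{enumerate}
\end{restatable}

\proofparagraph{Proof idea}
Guess an integer \(Q\), and integers that are \(0\) or \(1\) modulo a high power of each prime factor \(p\) of \(Q\).
Every such \(p\) then holds a short bit string.
We require this string to describe one cell, its two neighbors, and the prime \(p\) itself.
Knowing \(p\) lets us form the fraction \(\bigl((1-p^{-m})/2\bigr)^m\).
Its denominator is a power of \(p\), while its real value is close to \(2^{-m}\) for every \(p\).
An integer whose partial fractions are multiples of these fractions therefore reveals a sum over all the primes.
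Three such sums check that the cells fit together.

\section{Preliminaries}\label{sec:preliminaries}

\subparagraph*{Conventions.}
Variables take integer values, and numbers are written in binary unless stated otherwise.
The atom \(L\mid M\) says that \(M\) is an integer multiple of \(L\).
The case \(L=M=0\) can be split off by a disjunction, so its treatment does not affect the upper bound.
In the formulas we construct, all divisors are forced to be positive.

\begin{definition}[EPAD formulas]
An EPAD formula is an existentially quantified Boolean combination of atoms \(L=M\), \(L\le M\), \(L<M\), and \(L\mid M\), where \(L\) and \(M\) are polynomials of degree at most one with integer coefficients.
\end{definition}

\begin{definition}[Circuit systems]\label{def:circuit-system}
A \emph{circuit system} consists of an arithmetic circuit and a conjunction of atoms \(f=g\), \(f\le g\), \(f<g\), and \(f\mid g\) between its gates.
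The inputs of the circuit are variables and the constant \(1\), and its other gates are binary \(+\), \(-\), and \(\times\).
A \emph{solution} is an integer assignment to the variables under which all atoms hold.
\end{definition}

By repeated doubling and squaring, a constant \(k\) or a power \(f^k\) costs \(O(\log k)\) gates.

\begin{definition}[Torus tiling]\label{def:tiling}
An instance \(\mathcal T\) consists of an explicitly listed tile set \(D=\{0,\ldots,|D|-1\}\), relations \(R_\to,R_\uparrow\subseteq D^2\), an integer \(n\ge1\) in unary, and a word \(w_0\cdots w_{\ell-1}\) over \(D\) with \(\ell\le n\).
A \emph{cell} is a pair \((x,y)\) with \(0\le x,y<2^n\), and coordinates are added modulo \(2^n\).
A \emph{tiling} is a map \(\tau\) from cells to tiles such that \(\tau(x,0)=w_x\) for \(x<\ell\) and, for every cell \((x,y)\),
\[
 \bigl(\tau(x,y),\tau(x+1,y)\bigr)\in R_\to,
 \qquad
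 \bigl(\tau(x,y),\tau(x,y+1)\bigr)\in R_\uparrow.
\]
\end{definition}

\subparagraph*{Quoted results.}
Apart from the Chinese remainder theorem, we use four known facts.
\begin{description}
\item[Upper bound.] EPAD satisfiability belongs to \(\NEXP\)~\cite{LOW2015}.
\item[Tiling.] Deciding whether a torus tiling instance has a tiling is \(\NEXP\)-hard under polynomial-time many-one reductions~\cite[Theorem~6.1.2]{BGG1997}; see also~\cite[Corollary~3.3]{Tobies2000}.
\item[Circuits.] A polynomial-time predicate is computed, on each input length, by a circuit of AND and NOT gates constructible in polynomial time~\cite{Papadimitriou1994}.  Primality is such a predicate~\cite{AKS2004}.
\item[Chebyshev's bound.] For \(b=2^r\) with \(r\ge1\), the number \(\pi(b)\) of primes up to \(b\) is at least \(b/(2r)\).  This is the usual consequence of \(2^{b/2}\le\binom{b}{b/2}\le b^{\pi(b)}\).
\end{description}

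\section{Divisibility as a Multiplier}\label{sec:multiplier}

This section proves \cref{thm:linearize}.
We first define large constants and then use three of them to compute squares.

\subsection{The Sylvester Ladder}

Put \(a_0=1\) and \(a_{i+1}=a_i(a_i+1)\).
The numbers \(a_i+1=2,3,7,43,\ldots\) form Sylvester's sequence.
Since \(a_1=2\) and \(a_{i+1}>a_i^2\), we have \(a_{i+1}>2^{2^i}\) for \(i\ge1\).

For \(k\ge1\), the \emph{Sylvester ladder} \(\Lambda_k\) has variables \(x_0,\ldots,x_k\) and \(z_0,\ldots,z_k\).
It requires
\[
 1=x_0<x_1<\cdots<x_k=z_0>z_1>\cdots>z_k=1
\]
and, for \(0\le i<k\),
\begin{align}
 x_i&\mid x_{i+1}, & x_i+1&\mid x_{i+1},\label{eq:up}\\
 z_{i+1}&\mid z_i, & z_i-z_{i+1}&\mid z_0.\label{eq:down}
\end{align}

\begin{lemma}[Sylvester ladder]\label{lem:ladder}
The system \(\Lambda_k\) is satisfiable, and every solution has \(x_i=a_i\) for \(0\le i\le k\).
\end{lemma}

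\begin{proof}
\proofparagraph{Soundness}
Since \(x_i\) and \(x_i+1\) are coprime, \eqref{eq:up} gives \(x_{i+1}\ge x_i(x_i+1)\).
By induction, \(x_i\ge a_i\) for all \(i\), and a strict inequality at any index propagates to index \(k\).
It therefore suffices to prove \(x_k\le a_k\).

By \eqref{eq:down}, the ratios \(c_i=z_0/z_i\) are positive integers, with \(c_0=1\) and \(c_k=x_k\).
Fix \(i<k\) and write \(z_i=qz_{i+1}\), where \(q\ge2\).
Cancelling \(z_{i+1}\) from \(z_i-z_{i+1}\mid z_0\) gives \(q-1\mid c_iq\), and hence \(q-1\mid c_i\).
Thus \(c_{i+1}=c_iq\le c_i(c_i+1)\).
By induction, \(x_k=c_k\le a_k\).

\proofparagraph{Completeness}
Take \(x_i=a_i\) and \(z_i=a_k/a_i\).
Then \(z_i=(a_i+1)z_{i+1}\) and \(z_0=(a_i+1)(z_i-z_{i+1})\), so all constraints hold.
\end{proof}

\begin{example}
For \(k=3\), the ladder climbs through \(1,2,6,42\) and descends through \(42,21,7,1\).
The downward steps \(21,14,6\) divide \(42\), in accordance with \(1=\frac12+\frac13+\frac17+\frac1{42}\).
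The upper bound in the proof is thus an easy case of the extremal property of Sylvester's sequence among sums of unit fractions~\cite{Curtiss1922}.
\end{example}

\subsection{Bounded Squares and Products}

\begin{lemma}[Bounded square]\label{lem:square}
Let \(A\ge1\), \(N=A(A+1)\), and \(N'=N(N+1)\).
The constraints
\[
 \Sq(u,y)\colon\qquad
 -A<u<A,\qquad 0\le y<N-u,\qquad N-u\mid N'-u-y
\]
hold if and only if \(|u|<A\) and \(y=u^2\).
\end{lemma}

\begin{proof}
Let \(|u|<A\).
Then \(u^2+u<A^2+A=N\), so \(0\le u^2<N-u\).
Modulo \(N-u\) we have \(N'\equiv u^2+u\), so the divisibility says that \(y\equiv u^2\).
The only such \(y\) in \([0,N-u)\) is \(u^2\).
\end{proof}

The constraints are linear in \(A,N,N',u,y\).
We can therefore take \(A,N,N'\) to be variables of the ladder.

\Linearize*

\begin{proof}
Let \(\Phi\) have \(s\) gates, and put \(h=e+s+2\).
Start with \(\Lambda_{h+2}\), and use \(x_h,x_{h+1},x_{h+2}\) as \(A,N,N'\) in \(\Sq\).
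Introduce one variable for each gate, and copy the atoms of \(\Phi\).
Constants, sums, and differences are expressed by linear equations.
For each gate \(g=u\times v\), introduce fresh variables \(y,y'\) and impose
\[
 \Sq(u+v,y),\qquad \Sq(u-v,y'),\qquad 4g=y-y'.
\]
Let \(\widehat\Phi\) be the existential closure of this conjunction.
It can be written in polynomial time.

By \cref{lem:ladder,lem:square}, the displayed constraints force \(g=uv\).
A solution of \(\widehat\Phi\) thus evaluates the circuit correctly, which proves (ii).

For (i), evaluate the circuit on an \(e\)-small solution.
Each gate at most squares the current bound on absolute values, so all gates are bounded by \(2^{2^{e+s}}\).
Hence \(|u\pm v|\le2^{2^{e+s+1}}<a_h\) at every product gate, and \cref{lem:ladder,lem:square} supply the remaining variables.
\end{proof}

\section{Encoding Torus Tilings}\label{sec:encoding}

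This section proves \cref{thm:encode}.
Fix an instance \(\mathcal T\) as in \cref{def:tiling}.

\subsection{Tilings as Balanced Lists}

The \emph{label} of tile \(t\) at cell \((x,y)\) is the integer \(\langle x,y,t\rangle=x+2^ny+4^nt\), which determines \(x\), \(y\), and \(t\).
A triple of labels is \emph{legal} if it has the form
\[
 \bigl(\langle x,y,t\rangle,\ \langle x+1,y,t'\rangle,\ \langle x,y+1,t''\rangle\bigr),
\]
where \((t,t')\in R_\to\), \((t,t'')\in R_\uparrow\), and \(t=w_x\) if \(y=0\) and \(x<\ell\).
A list of triples is \emph{balanced} if its three columns are equal as multisets.

\begin{lemma}[Balanced lists]\label{lem:balanced}
The instance \(\mathcal T\) has a tiling if and only if there is a balanced list of exactly \(4^n\) legal triples.
\end{lemma}

\begin{proof}
Given a tiling \(\tau\), list for each cell its label and those of its right and upper neighbors.
Each column contains every label \(\langle x,y,\tau(x,y)\rangle\) exactly once.

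Conversely, take such a list.
By balance, the set of cells occurring in the first column is closed under moving right and moving up.
It is nonempty, so it is the whole torus.
As the list has length \(4^n\), each cell \((x,y)\) occurs there exactly once, say with tile \(\tau(x,y)\).
The other two labels of its triple also occur in the first column, so \(t'=\tau(x+1,y)\) and \(t''=\tau(x,y+1)\).
Legality now says that \(\tau\) is a tiling.
\end{proof}

\subsection{Summing over the Prime Factors of an Integer}

Suppose an integer \(V\) stores a value \(v_p\) modulo a power of each prime \(p\) in some set.
The next lemma recovers \(\sum_pv_p\) from one divisibility, given a second integer \(I\) that stores the primes themselves.

\begin{lemma}[Summation]\label{lem:sum}
Let \(m\ge1\) be an integer, let \(P\) be a finite set of odd primes, and put \(K=\prod_{p\in P}p^{m^2}\).
Let \(v_p\), for \(p\in P\), be nonnegative integers with sum \(\sigma<2^m\).
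Suppose that the integers \(I\) and \(V\) satisfy
\[
 I\equiv p,\qquad V\equiv v_p\pmod{p^{2m^2}}\qquad(p\in P).
\]
Then exactly one integer \(Y\) satisfies
\begin{equation}\label{eq:sum}
 0\le Y<K,\qquad K^2\mid 2^mYI^{m^2}-KV(I^m-1)^m,
\end{equation}
and for this integer \(\lceil2^mY/K\rceil=\sigma\).
\end{lemma}

\begin{proof}
Put \(d=m^2\) and \(K_p=K/p^d\).
The divisibility in \eqref{eq:sum} says that, for every \(p\in P\),
\[
 2^mYp^d\equiv K_p\,p^d\,v_p(p^m-1)^m\pmod{p^{2d}}.
\]
Since \(p\) is odd, we may cancel \(2^m\) as well as \(p^d\), obtaining the equivalent congruence
\[
 Y\equiv K_p\,v_p\Bigl(\frac{p^m-1}2\Bigr)^m\pmod{p^d}.
\]
Let \(Y^*\) be the sum of these right-hand sides over \(p\in P\).
As \(p^d\mid K_q\) for \(q\ne p\), the congruences together say that \(Y\equiv Y^*\pmod K\).
Now
\[
 \frac{2^mY^*}K=\sum_{p\in P}v_p\,(1-p^{-m})^m.
\]
This number lies in \([0,\sigma]\).
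Hence \(0\le Y^*<K\), and \(Y^*\) is the only solution of \eqref{eq:sum}.
By Bernoulli's inequality, \((1-p^{-m})^m\ge1-m3^{-m}\).
The number therefore falls short of \(\sigma\) by at most \(\sigma m3^{-m}<m(2/3)^m<1\), and its ceiling is \(\sigma\).
\end{proof}

\begin{example}
Take \(P=\{3,5\}\), \(m=2\), \(v_3=1\), and \(v_5=2\).
Then \(4Y/K=(8/9)^2+2\,(24/25)^2\approx2.63\), whose ceiling is \(v_3+v_5=3\).
\end{example}

\subsection{The Circuit System}

It remains to give each triple of a balanced list its own prime.
We do not choose these primes: they are the prime factors of a variable \(Q\).

\Encode*

\begin{proof}
Put
\[
 r=4n+4+|D|,\qquad b=2^r,\qquad m=rb,\qquad e=6r+1.
\]
Then \(2^m=b^b\), and every label is less than \(b\).
Since \(r\ge8\), Chebyshev's bound gives \(\pi(b)\ge b/(2r)\ge2^{r/2}>4^n\).
So there are at least \(4^n\) odd primes below \(b\).

\proofparagraph{Records}
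A \emph{record} is a string \(\vec\beta\) of bits \(\beta_{j,i}\), for \(0\le j\le3\) and \(0\le i<r\).
It encodes the four integers \(c_j=\sum_i2^i\beta_{j,i}<b\).
It is \emph{valid} if \((c_0,c_1,c_2)\) is a legal triple and \(c_3\) is an odd prime.
Validity is decidable in polynomial time from \(\mathcal T\) and \(\vec\beta\).
Construct a Boolean circuit for it, hardwire \(\mathcal T\), and replace AND by \(uv\) and NOT by \(1-u\).
The resulting arithmetic circuit \(C\) has value \(1\) on valid records and \(0\) on all other records.

\proofparagraph{Constraints}
The variables of \(\Phi\) are \(Q,S,Y_0,Y_1,Y_2\) and a tuple \(\vec B=(B_{j,i})\) indexed like a record.
Define the polynomials
\[
 K=Q^{m^2},\qquad
 I=\sum_{i<r}2^iB_{3,i},\qquad
 V_j=\prod_{i<r}\bigl(1+(b^{2^i}-1)B_{j,i}\bigr)\quad(j=0,1,2).
\]
At \(\vec B=\vec\beta\), the polynomials \(I\) and \(V_j\) take the values \(c_3\) and \(b^{c_j}\).
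Polynomials preserve congruences, so for any modulus,
\begin{equation}\label{eq:local}
 \vec B\equiv\vec\beta
 \quad\Longrightarrow\quad
 C(\vec B)\equiv C(\vec\beta),\quad I\equiv c_3,\quad V_j\equiv b^{c_j}.
\end{equation}
The system \(\Phi\) consists of \(Q\ge1\) and the following atoms:
\begin{align}
 &K^2\mid B_{j,i}(B_{j,i}-1)
   &&(0\le j\le3,\ 0\le i<r),\label{eq:bits}\\
 &Q\mid C(\vec B)-1,\qquad Q\mid I,\label{eq:valid}\\
 &0\le Y_j<K,\qquad K^2\mid2^mY_jI^{m^2}-KV_j(I^m-1)^m
   &&(j=0,1,2),\label{eq:sums}\\
 &(S-1)K<2^mY_j\le SK
   &&(j=0,1,2),\label{eq:round}\\
 &b-1\mid S-4^n.\label{eq:count}
\end{align}
Every exponent has \(O(r)\) bits, so \(\Phi\) is constructible in polynomial time.

\proofparagraph{Soundness}
Take a solution of \(\Phi\), let \(P\) be the set of prime factors of \(Q\), and let \(p\in P\).
Consecutive integers are coprime, so by \eqref{eq:bits} each \(B_{j,i}\) is \(0\) or \(1\) modulo \(p^{2m^2}\).
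Thus \(\vec B\) is congruent modulo \(p^{2m^2}\) to a record, whose four integers we denote by \(c_j(p)\).
By \eqref{eq:local} and the first atom of \eqref{eq:valid}, this record is valid.
By the second atom, \(p\) divides the prime \(c_3(p)\).
Hence \(c_3(p)=p\) and \(I\equiv p\pmod{p^{2m^2}}\).
In particular \(p^2\nmid I\), and so \(p^2\nmid Q\).

It follows that \(K=\prod_{p\in P}p^{m^2}\) and that \(P\) consists of odd primes below \(b\).
In particular \(|P|\le b/2\), and
\begin{equation}\label{eq:bound}
 \sum_{p\in P}b^{c_j(p)}\le|P|\,b^{b-1}<2^m\qquad(j=0,1,2).
\end{equation}
By \eqref{eq:local}, \cref{lem:sum} applies with \(V=V_j\) and \(v_p=b^{c_j(p)}\).
Constraints \eqref{eq:sums} and \eqref{eq:round} therefore give
\begin{equation}\label{eq:columns}
 S=\sum_{p\in P}b^{c_0(p)}=\sum_{p\in P}b^{c_1(p)}=\sum_{p\in P}b^{c_2(p)}.
\end{equation}
Each sum has fewer than \(b\) terms, so its base-\(b\) digit at position \(c\) counts the primes \(p\) with \(c_j(p)=c\).
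The list of legal triples \(\bigl(c_0(p),c_1(p),c_2(p)\bigr)_{p\in P}\) is thus balanced.
Finally, \(S\equiv|P|\pmod{b-1}\), and both \(|P|\) and \(4^n\) lie in \([0,b-1)\).
Hence \eqref{eq:count} gives \(|P|=4^n\), and \cref{lem:balanced} yields a tiling.

\proofparagraph{Completeness}
Given a tiling, take a balanced list of \(4^n\) legal triples from \cref{lem:balanced}.
Index it by a set \(P\) of \(4^n\) odd primes below \(b\), and put \(Q=\prod_{p\in P}p\).
The triple \(\bigl(c_0(p),c_1(p),c_2(p)\bigr)\) of index \(p\), followed by \(p\), forms a valid record \(\vec\beta_p\).
By the Chinese remainder theorem, choose \(\vec B\) with entries in \([0,K^2)\) such that \(\vec B\equiv\vec\beta_p\pmod{p^{2m^2}}\) for all \(p\in P\).
Then \eqref{eq:bits} holds, and \eqref{eq:valid} follows from \eqref{eq:local}.

The list is balanced, so the three sums in \eqref{eq:columns} agree.
Let \(S\) be their value.
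It satisfies \eqref{eq:count} because \(S\equiv|P|=4^n\pmod{b-1}\).
The bound \eqref{eq:bound} holds as before, so \cref{lem:sum} supplies \(Y_0,Y_1,Y_2\) satisfying \eqref{eq:sums} and \eqref{eq:round}.

\proofparagraph{Size}
In this solution \(Q\le b^b=2^m\) and \(S<2^m\), while the other variables lie in \([0,K^2)\).
All values are therefore at most \(2^{2m^3}\).
Since \(m\le b^2=2^{2r}\), we have \(2m^3\le2^e\), and the solution is \(e\)-small.
\end{proof}

\begin{remark}
Deterministic primality testing is only a convenience.
One may instead append a Pratt certificate~\cite{Pratt1975} for \(c_3\) to each record, extend \eqref{eq:bits} to the new bits, and let \(C\) check the certificate.
\end{remark}

\section{NEXP-Completeness of EPAD Satisfiability}\label{sec:main}

We now compose the two translations.

\Main*

\begin{proof}
The problem is in \(\NEXP\) by~\cite{LOW2015}.
For the lower bound, let \(\mathcal T\) be a torus tiling instance.
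Compute \((\Phi,e)\) by \cref{thm:encode}, and then \(\widehat\Phi\) by \cref{thm:linearize}.
Both steps take polynomial time.
If \(\mathcal T\) has a tiling, then \(\Phi\) has an \(e\)-small solution, so \(\widehat\Phi\) is satisfiable.
If \(\widehat\Phi\) is satisfiable, then \(\Phi\) has a solution, so \(\mathcal T\) has a tiling.
Since torus tiling is \(\NEXP\)-hard, so is EPAD satisfiability.
\end{proof}

\begin{remark}
The formula \(\widehat\Phi\) is an existentially quantified conjunction of atoms, and its coefficients and constants have absolute value at most \(4\).
The lower bound thus needs neither disjunction, nor negation, nor the binary encoding of numbers.
\end{remark}

\subsection*{AI-usage Disclosure}
This paper was written by an AI language model.

\end{document}
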